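# Electroweak phase transition from a long-lived scalar: guaranteed ANUBIS coverage beyond the di-Higgs threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

We study a long-lived singlet scalar $S$ that drives a strongly first-order electroweak phase transition (SFOEWPT) and is pair produced through an off-shell Higgs boson. Previous studies stopped at $m_S=250$ GeV and showed sensitivity to a scanned part of the SFOEWPT region for $\sin\theta\ge10^{-10}$. We include the decay $S\to hh$ and vector-boson fusion, and we replace the scan by two analytic inequalities. The first bounds the portal coupling from below, using the resummed one-loop potential. The second bounds the ANUBIS yield from below at every lifetime, using Born-level kinematics. For a background-free search at the HL-LHC, every SFOEWPT point with non-negative portal coupling and $m_h/2<m_S\le500$ GeV then gives at least three events over an explicit range of lifetimes. For two-step transitions this holds up to 600 GeV, where perturbative control ends. All two-step points between 300 and 600 GeV are covered at $\sin\theta=10^{-10}$, and the reach extends to $\sin\theta\simeq3\times10^{-11}$.

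## 1 Introduction

Electroweak baryogenesis [1] needs a strongly first-order transition, which the standard model (SM) does not provide. A real singlet is enough to supply one [2]. If it is heavier than $m_h/2$ and does not mix with the Higgs boson, it is very hard to find. Curtin, Meade and Yu [3] classified the transitions of this model and asked whether a no-lose statement holds at future colliders. Missing-energy searches in off-shell production were studied in Ref. [4].

A tiny mixing angle $\theta$ leaves the transition and the production rate unchanged, but lets $S$ decay after a macroscopic distance. For $m_S<m_h/2$ this was used to test the transition in Ref. [5]. For heavier scalars, Ref. [6] proposed a displaced search in $gg\to h^*\to SS$.

The closest work is that of Wang, Zhao, Han and Wang [7]. Their scan found SFOEWPT points with $80<m_S/{\rm GeV}<250$ and portal coupling $1.6<\kappa_2<3.5$. They showed that ATLAS and far detectors, notably ANUBIS [8], probe a large part of these points for $10^{-10}\le\sin\theta\le10^{-5}$.

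Two limitations remain. Both Refs. [6] and [7] stop at the $S\to hh$ threshold. In addition, a scan does not cover the transitions it misses, and these include two-step transitions at much smaller coupling and one-step transitions at larger mass [3].

In this work we remove both limitations in the long-lifetime regime. We bound the coupling of all SFOEWPT points from below and convert this into a minimum event yield. Semi-analytic yield estimates are well established [9]. What we need here is an inequality, and we derive one that depends on the parton distributions only through the inclusive Higgs cross section and one qualitative assumption. No simulation is used.

Section 2 defines the model and Sec. 3 gives the lifetime. The coupling bound is derived in Sec. 4. Section 5 contains the yield bound and the resulting coverage. We conclude in Sec. 6.

## 2 The singlet extension

We use the potential and conventions of Ref. [7],

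$$
V=-\mu_h^2\Phi^\dagger\Phi+\frac{\lambda_1}{2}(\Phi^\dagger\Phi)^2+\mu_1\mathbb S+\frac{\mu_2}{2}\mathbb S^2+\frac{\lambda_2}{8}\mathbb S^4+\frac{\kappa_1}{2}\Phi^\dagger\Phi\,\mathbb S+\frac{\kappa_2}{2}\Phi^\dagger\Phi\,\mathbb S^2 ,
\tag{2.1}
$$

with $\langle\mathbb S\rangle=0$, $v=246$ GeV and $m_h=125$ GeV. To first order in $s_\theta=\sin\theta$,

$$
\lambda_1=\frac{m_h^2}{v^2},\qquad \mu_2=m_S^2-\frac{\kappa_2v^2}{2},\qquad \kappa_1=\frac{2(m_h^2-m_S^2)s_\theta}{v},\qquad \mu_1=-\frac{\kappa_1v^2}{4}.
\tag{2.2}
$$

The cubic interactions are

$$
\mathcal L\supset-\frac{\kappa_2v}{2}\,hSS-\frac{s_\theta\hat\lambda v}{2}\,Shh,\qquad \hat\lambda=2\kappa_2-\frac{2m_h^2+m_S^2}{v^2}.
\tag{2.3}
$$

## 3 Lifetime and constraints

The scalar inherits the Higgs decay modes through mixing, and above $2m_h$ it also decays to $hh$. Its total width is $s_\theta^2\hat\Gamma$, with

$$
\hat\Gamma=\Gamma_{\rm SM}(m_S)+\frac{\hat\lambda^2v^2}{32\pi m_S}\sqrt{1-\frac{4m_h^2}{m_S^2}},\qquad
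c\tau=\frac{1.973\times10^{-16}\ {\rm m}}{s_\theta^2\,(\hat\Gamma/{\rm GeV})}.
\tag{3.1}
$$

The second term is present only above threshold. We take $\Gamma_{\rm SM}=0.0020$, 4.04, 8.43, 15.2, 29.2, 68.0 and 123 GeV at $m_S=80$, 250, 300, 350, 400, 500 and 600 GeV [10].

The $hh$ width grows roughly as $\kappa_2^2$, so it is large where the transition is strong. At $m_S=300$ GeV and $\kappa_2=4.4$ it raises the total width about sevenfold. This helps a search at very small $s_\theta$, where most scalars leave the detector before decaying.

We consider $0\le\kappa_2\le12$. The numerical studies [3, 7] report strong transitions only at positive coupling. The upper end is the limit of perturbative control found in Ref. [3], whose coupling is $\lambda_{HS}=\kappa_2/2$.

## 4 Electroweak phase transition

### 4.1 Finite-temperature effective potential

The $Z_2$-odd terms are of order $s_\theta$, and we neglect them in this section. Following Ref. [3], we distinguish two cases.

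If $\mu_2<0$, Eq. (2.2) gives

$$
\kappa_2>2m_S^2/v^2 .
\tag{4.1}
$$

This case contains all two-step transitions, whatever the nucleation mechanism.

If $\mu_2\ge0$, the tree-level and thermal masses of the singlet are non-negative for every Higgs background $\phi$. The singlet then stays at zero and the transition occurs along $\phi$. We now bound $\kappa_2$ in this case.

Let $x=\phi^2$, and let a prime denote $\partial/\partial x$. The field-dependent masses are linear, $\hat m_i^2=a_i+b_ix$, with the following slopes and multiplicities.

| $i$ | $W$ | $Z$ | $t$ | $S$ | $h$ | $G$ |
|---|---|---|---|---|---|---|
| $b_i$ | $m_W^2/v^2$ | $m_Z^2/v^2$ | $m_t^2/v^2$ | $\kappa_2/2$ | $3\lambda_1/2$ | $\lambda_1/2$ |
| $n_i$ | 6 | 3 | 12 | 1 | 1 | 3 |

We use $m_W=80.4$ GeV, $m_Z=91.2$ GeV and $m_t=173$ GeV. The potential is the one-loop potential with ring resummation [11], with counterterms that preserve $v$ and $m_h$, as in Ref. [7].

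The $W$, $Z$, $t$ and $S$ loops are kept without a high-temperature expansion. Each contributes

$$
V_i''=\frac{n_ib_i^2}{32\pi^2}\left[\pm\ln\frac{\hat m_i^2(x)}{\hat m_i^2(v^2)}-I_{B,F}\!\left(\frac{\hat m_i}{T}\right)\right],\qquad
I_{B,F}(\zeta)=4\int_0^\infty\frac{dp}{\omega\,(e^{\omega}\mp1)},
\tag{4.2}
$$

where $\omega^2=p^2+\zeta^2$ and the upper signs refer to bosons. Both functions decrease with $\zeta$. Appendix A shows that, for all $\zeta>0$,

$$
I_B\le\frac{2\pi}{\zeta}+\ln\zeta^2-3.907,\qquad I_F\le1.136-\ln\zeta^2+0.214\,\zeta^2 .
\tag{4.3}
$$

For $h$ and $G$ we work to order $\lambda_1^{3/2}$. We keep their thermal mass term and the resummed cubic term $-\frac{T}{12\pi}\sum n_i\,{\rm Re}\,\bar M_i^3$, where $\bar M_i$ is the Debye mass. The leading omitted contribution to $V''$ is $\frac{3\lambda_1^2}{32\pi^2}\ln(49.8\,T^2/m_h^2)$. It is positive for $T>18$ GeV, where it would strengthen the bound below.

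### 4.2 A necessary condition for a strong transition

A one-step SFOEWPT goes from a local minimum at $\phi=0$ to a minimum at $\phi_n$, at a temperature $T_n\le\phi_n\le v$. The first inequality is the strength criterion of Ref. [7]. The second restricts us to electroweak minima whose expectation value is thermally reduced. Since $V'(0)\ge0$ and $V'(\phi_n^2)=0$, we must have

$$
U\equiv\frac{V'(\phi_n^2)-V'(0)}{\phi_n^2}\le0 .
\tag{4.4}
$$

We bound each contribution to $U$ from below, writing $\ell=\ln(v^2/\phi_n^2)\ge0$.

**Tree level and rings.** The tree potential gives $\lambda_1/4\ge0.06454$. The ring terms of the gauge bosons and the singlet give non-negative contributions (Appendix A), so we drop them.

**Higgs and Goldstone modes.** The thermal mass term is linear in $x$ and does not contribute. For real $a$ and $c\ge0$ one has ${\rm Re}\sqrt{a+c}-{\rm Re}\sqrt a\le\sqrt c$. Hence

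$$
U_{h,G}\ge-\frac{T_n}{8\pi\phi_n}\sum_{h,G}n_ib_i^{3/2}\ge-0.01513 .
\tag{4.5}
$$

**Gauge bosons and top quark.** Expression (4.2) decreases with $T$ at fixed $x$, so we may set $T=\phi_n$. Put $x=u\phi_n^2$, so that $\zeta^2=b_iu$, and average over $u\in[0,1]$. Equation (4.3) gives

$$
U_{W,Z}\ge-\sum_{W,Z}\frac{n_ib_i^2}{32\pi^2}\left[\frac{4\pi}{\sqrt{b_i}}+\ln b_i-3.907+\ell\right]\ge-0.01203-0.00040\,\ell ,
\tag{4.6}
$$

$$
U_t\ge-\frac{12b_t^2}{32\pi^2}\left[1.136-\ln b_t+0.107\,b_t-\ell\right]\ge-0.01760+0.00929\,\ell .
\tag{4.7}
$$

**Singlet.** Again set $T=\phi_n$. With $\hat m_S^2=\mu_2+\kappa_2u\phi_n^2/2$,

$$
-U_S\le\frac{\kappa_2^2}{128\pi^2}\int_0^1du\left[\ln\frac{m_S^2}{\hat m_S^2}+I_B\!\left(\frac{\hat m_S}{\phi_n}\right)\right].
\tag{4.8}
$$

At $\phi_n=v$ we use Eq. (4.3) and $\int_0^1du/\hat m_S=2/(m_S+\sqrt{\mu_2})$. The right-hand side is then at most

$$
A_0=\frac{\kappa_2^2}{128\pi^2}\left[\ln\frac{m_S^2}{v^2}+\frac{4\pi v}{m_S+\sqrt{\mu_2}}-3.907\right].
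\tag{4.9}
$$

Now lower $\phi_n$. Because $\mu_2\ge0$, the ratio $\hat m_S/\phi_n$ does not fall, so $I_B$ does not grow. To control the logarithm, define $r=\kappa_2v^2/2m_S^2\le1$ and $w=ru/(1-r+ru)$. The logarithm grows by

$$
-\ln(1-w+we^{-\ell})\le w\ell ,
$$

by the weighted arithmetic–geometric mean inequality. Since $w$ is concave in $u$, its mean is at most its value $r/(2-r)$ at $u=1/2$. Therefore

$$
-U_S\le A_0+A_1\ell,\qquad A_1=\frac{\kappa_2^2}{128\pi^2}\,\frac{r}{2-r}.
\tag{4.10}
$$

Adding all contributions,

$$
U\ge(0.0197-A_0)+(0.0088-A_1)\,\ell .
\tag{4.11}
$$

Comparing with Eq. (4.4), no one-step SFOEWPT exists when $A_0<0.0197$ and $A_1\le0.0088$.

### 4.3 Results and discussion

At fixed $m_S$, both $A_1$ and the positive part of $A_0$ increase with $\kappa_2$. At fixed $\kappa_2$, $A_1$ decreases with $m_S$. So does $A_0$ for $m_S<\pi v$, because the derivative of the bracket in Eq. (4.9) is at most $2/m_S-2\pi v/m_S^2$.

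Each excluded point $(m_j,\kappa_j)$ of Table 1 therefore excludes all $\kappa_2\le\kappa_j$ for $m_j\le m_S<\pi v$.

**Table 1.** Points at which a one-step SFOEWPT is excluded. All have $\mu_2\ge0$, and the first has $\mu_2=0$.

| $m_j$ [GeV] | 215 | 250 | 300 | 350 | 400 | 450 | 500 |
|---|---|---|---|---|---|---|---|
| $\kappa_j$ | 1.528 | 1.95 | 2.5 | 3.0 | 3.5 | 4.0 | 4.5 |
| $10^3A_0$ | 18.8 | 18.4 | 19.1 | 18.9 | 18.9 | 19.1 | 19.3 |
| $10^3A_1$ | 1.8 | 2.7 | 3.6 | 4.2 | 4.8 | 5.4 | 6.0 |

On the line $\mu_2=0$, with $\rho=m_S/v$,

$$
A_0=\frac{\rho^4(2\ln\rho-3.907)+4\pi\rho^3}{32\pi^2},\qquad A_1=\frac{\rho^4}{32\pi^2}.
$$

Both increase for $\rho<1$. The first column of Table 1 thus excludes the whole case $\mu_2\ge0$ for $m_S\le215$ GeV.

Together with Eq. (4.1), every SFOEWPT in our mass range requires

$$
\kappa_2>\frac{2m_S^2}{v^2}\quad(m_S\le215\ {\rm GeV}),\qquad\qquad \kappa_2>\kappa_j\quad(m_S\ge m_j).
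\tag{4.12}
$$

The condition is necessary but not sufficient. It is consistent with the numerical finding $\kappa_2\gtrsim4$ for one-step transitions at the critical temperature [3]. At $m_S=100$ GeV it admits $\kappa_2$ down to 0.33, about five times below the range found in Ref. [7].

## 5 Searches for the long-lived scalar at the HL-LHC

### 5.1 Pair production

At first order in $\kappa_2$ the pair is produced through one off-shell Higgs boson. Let $\sigma_H(M)$ be the cross section for a narrow Higgs boson of mass $M$ with SM couplings. The standard phase-space factorization gives

$$
\frac{d\sigma}{dM^2}=\sigma_H(M)\,\frac{\kappa_2^2v^2\beta}{32\pi^2(M^2-m_h^2)^2},\qquad\beta^2=1-\frac{4m_S^2}{M^2},
\tag{5.1}
$$

and the scalars are isotropic in the pair frame.

We include gluon fusion and vector-boson fusion, since the latter is comparable above 1 TeV. Their sum at $\sqrt s=14$ TeV [10, 12] lies above the broken power law

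$$
\bar\sigma(M)=5.4\ {\rm pb}\left(\frac{500\ {\rm GeV}}{M}\right)^{n},\qquad
n=\begin{cases}1.5,&125\le M/{\rm GeV}\le500,\\ 4.5,&500\le M/{\rm GeV}\le2000.\end{cases}
\tag{5.2}
$$

This is our only cross-section input. Rounded values are compared below.

| $M$ [GeV] | 200 | 300 | 400 | 500 | 600 | 800 | 1000 | 1500 | 2000 |
|---|---|---|---|---|---|---|---|---|---|
| $\sigma_H$ [pb] | 23 | 13 | 12 | 6.0 | 2.8 | 0.76 | 0.27 | 0.042 | 0.011 |
| $\bar\sigma$ [pb] | 21 | 11.6 | 7.5 | 5.4 | 2.4 | 0.65 | 0.24 | 0.038 | 0.0105 |

We keep only $\beta\le0.8$, so that $M\le2$ TeV for $m_S\le600$ GeV. Since $n<5$, we have $\bar\sigma(M)\ge\bar\sigma(2m_S)(1-\beta^2)^{5/2}$. Using $dM^2/M^4=\beta\,d\beta/2m_S^2$,

$$
d\sigma\ge\frac{\kappa_2^2v^2\,\bar\sigma(2m_S)}{64\pi^2m_S^2}\;
\frac{\beta^2(1-\beta^2)^{5/2}\,d\beta}{\left[1-\epsilon(1-\beta^2)\right]^2},\qquad\epsilon=\frac{m_h^2}{4m_S^2}.
\tag{5.3}
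$$

### 5.2 A lower bound on the ANUBIS yield

We use the ceiling geometry described in Ref. [7], centred on the interaction point. It is a cylindrical shell with radii $R_1=11.3$ m and $R_2=19.3$ m, half-length $Z=26.5$ m and azimuthal fraction $f=0.2$. The luminosity is $\mathcal L=3\ {\rm ab}^{-1}$. As in Ref. [7], three signal events define the 95% C.L. reach, and we count every decay in the fiducial volume.

We make two assumptions about the kinematics.

1. The pair has no transverse momentum, as in gluon fusion at Born level. The two scalars are then back to back in azimuth, so at most one enters the detector.
2. At fixed $M$, the distribution of the pair rapidity $Y$ is symmetric and does not increase with $|Y|$.

Momentum conservation gives $|Y|\le Y_m\equiv\ln(\sqrt s/2m_S)$. Assumption 2 then implies

$$
{\rm Prob}(-a\le Y\le b)\ge\frac{a+b}{2Y_m}\qquad\text{for }0\le a,b\le Y_m ,
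\tag{5.4}
$$

because the mean of a non-increasing density on $[0,b]$ is at least its mean on $[0,Y_m]$.

Let a scalar have polar angle $\vartheta$ and rapidity $y^*$ in the pair frame, and define

$$
\xi=\frac{p_T}{m_S}=\frac{\beta\sin\vartheta}{\sqrt{1-\beta^2}} .
$$

It decays between the radii $R$ and $R+dR$ with probability $e^{-R/\xi c\tau}dR/(\xi c\tau)$. The decay has $|z|\le Z$ if and only if $|Y+y^*|\le y_R$, where

$$
y_R={\rm arsinh}\frac{Z\xi}{R\sqrt{1+\xi^2}}=\xi\int_0^Z\frac{dz}{R\,\gamma},\qquad\gamma^2=1+\xi^2\left(1+\frac{z^2}{R^2}\right).
\tag{5.5}
$$

We keep only $|\cos\vartheta|\le0.8$. Then $|\cot\vartheta|\le4/3<Z/R_2$, so $|y^*|\le y_R$ and the allowed interval of $Y$ contains zero. Its ends are within

$$
y_R+|y^*|\le{\rm arsinh}(0.8Z/R_1)+{\rm artanh}\,0.64<2.15
$$

of the origin, while $Y_m>2.45$ for $m_S\le600$ GeV. Equation (5.4) therefore applies, and the longitudinal acceptance is at least $y_R/Y_m$.

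Summing over both scalars,

$$
N\ge\frac{2f\mathcal L}{Y_m\,c\tau}\int d\sigma\int_0^{0.8}d\cos\vartheta\int_{R_1}^{R_2}\frac{dR}{R}\int_0^Zdz\;\frac{e^{-R/\xi c\tau}}{\gamma}.
\tag{5.6}
$$

Insert Eq. (5.3), and let $\langle\cdot\rangle$ denote the average in the product measure

$$
\beta^2(1-\beta^2)^{5/2}d\beta\;\,d\cos\vartheta\;\,\frac{dR}{R}\;dz .
$$

Apply Jensen's inequality to the exponential, and then to the two logarithms in its argument. This gives

$$
\left\langle\frac{e^{-R/\xi c\tau}}{\gamma\,[1-\epsilon(1-\beta^2)]^2}\right\rangle\ge
\frac{e^{-\langle R/\xi\rangle/c\tau}}{\sqrt{\langle\gamma^2\rangle}\,\left[1-\epsilon\langle1-\beta^2\rangle\right]^2}.
\tag{5.7}
$$

The averages are elementary and are evaluated in Appendix B. Rounding in the conservative direction, we obtain for every lifetime

$$
\boxed{\,N\ge\frac{K}{c\tau}\,e^{-D/c\tau}\,},\qquad D=37\ {\rm m},
\tag{5.8}
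$$

$$
K=0.93\ {\rm m}\times\frac{\bar\sigma(2m_S)}{\rm fb}\;\frac{\kappa_2^2v^2}{m_S^2\,Y_m}\left(1-0.18\,\frac{m_h^2}{m_S^2}\right)^{-2}.
\tag{5.9}
$$

The bound peaks at $c\tau=D$, and it exceeds three events whenever $K>3eD\simeq302$ m. The covered lifetimes then include the interval between the two roots of $(K/c\tau)e^{-D/c\tau}=3$. This interval widens as $K$ increases.

### 5.3 Results and discussion

**Checks against published simulations.** For $\kappa_2=1$ and $m_S=100$, 170 and 250 GeV, Eq. (5.3) gives at least 23, 2.3 and 0.53 fb. The gluon-fusion results of Ref. [6] are 36, 4.5 and 0.46 fb. Our last value is slightly higher, as expected from vector-boson fusion and higher QCD orders, and lies within their scale uncertainty.

We can also test Eq. (5.8) at the two ends of the band of Ref. [7].

- For $(m_S,\kappa_2)=(80\ {\rm GeV},1.6)$ and $s_\theta=10^{-9}$, it gives $N\gtrsim4.8$.
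- For $(250\ {\rm GeV},3.5)$ and $s_\theta=10^{-10}$, it gives $N\gtrsim4.0$.

Both agree with the ANUBIS coverage reported there.

**All strong transitions up to 500 GeV.** For $m_S\le215$ GeV, Eqs. (4.12) and (5.9) give

$$
K\ge2.07\times10^4\ {\rm m}\times\frac{\sqrt{m_S/250\ {\rm GeV}}}{Y_m}\times\left(1-0.18\frac{m_h^2}{m_S^2}\right)^{-2}.
$$

The middle factor increases with $m_S$ and the last one decreases. Split the range at 100 and 150 GeV, and evaluate each factor at its unfavourable end. This yields $K>4000$ m throughout.

Above 215 GeV we use the fact that $K/\kappa_2^2$ decreases with $m_S$:

| $m_S$ [GeV] | 250 | 300 | 350 | 400 | 450 | 500 | 600 |
|---|---|---|---|---|---|---|---|
| $K/\kappa_2^2$ [m] | 1600 | 503 | 191 | 82.9 | 39.9 | 20.8 | 6.79 |

On each interval of Table 1 we take $\kappa_j$ from the lower end and $K/\kappa_2^2$ from the upper end. The result is Table 2, which holds for every mass in each interval.

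**Table 2.** Lifetimes for which every SFOEWPT point gives at least three events in ANUBIS.

| $m_S$ [GeV] | $K$ exceeds [m] | covered $c\tau$ [m] |
|---|---|---|
| 62.5–250 | 3600 | 7.3–1160 |
| 250–300 | 1900 | 8.7–590 |
| 300–350 | 1190 | 11–350 |
| 350–400 | 740 | 13–200 |
| 400–450 | 480 | 17–115 |
| 450–500 | 330 | 25–58 |

**Two-step transitions up to 600 GeV.** Here Eq. (4.1) applies. Along $\kappa_2=2m_S^2/v^2$ and above 250 GeV, $K$ decreases with mass. It exceeds 3120, 2310 and 960 m at 350, 400 and 600 GeV. Every two-step point up to 600 GeV is therefore covered for

$$
11\ {\rm m}\le c\tau\le280\ {\rm m}.
\tag{5.10}
$$

At 600 GeV, Eq. (4.1) already requires $\kappa_2>11.9$, so this essentially exhausts the perturbative two-step region.

Now fix $s_\theta=10^{-10}$. For two-step points $\hat\Gamma$ is bounded below by its value on the line $\mu_2=0$, which increases with mass. This gives the following comparison.

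| $m_S$ [GeV] | $\hat\Gamma$ exceeds [GeV] | $c\tau$ is below [m] | covered up to [m] |
|---|---|---|---|
| 300–350 | 25.6 | 771 | 1000 |
| 350–400 | 52 | 380 | 730 |
| 400–600 | 93 | 213 | 280 |

In the other direction, $\kappa_2\le12$ implies $\hat\Gamma<710$ GeV and hence $c\tau>27$ m. Thus all two-step points with $300\le m_S/{\rm GeV}\le600$ are covered at $s_\theta=10^{-10}$.

**Reach in the mixing angle.** Table 3 converts the lifetime intervals using Eq. (3.1). It uses three kinds of coupling:

- (a) the bound (4.12), valid for all transitions;
- (b) the bound (4.1), valid for two-step transitions;
- (c) $\kappa_2=2m_S^2/v^2+1.4$, which continues the line through the two ends of the band of Ref. [7].

Both $K$ and $\hat\Gamma$ increase with $\kappa_2$. The lower edges in rows (a) and (b) are therefore reached by every point of the corresponding class. Rows (c) are illustrative, since we have not computed nucleation for them.

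**Table 3.** Mixing angles for which $N\ge3$.

| $m_S$ [GeV] | $\kappa_2$ | $K$ [m] | $\hat\Gamma$ [GeV] | covered $s_\theta/10^{-10}$ |
|---|---|---|---|---|
| 300 | 2.50 (a) | 3140 | 18.4 | 1.1–11 |
| 300 | 2.97 (b) | 4450 | 25.7 | 0.73–10 |
| 300 | 4.37 (c) | 9620 | 58.9 | 0.33–7.5 |
| 400 | 3.50 (a) | 1020 | 46.5 | 1.2–6.2 |
| 400 | 5.29 (b) | 2320 | 93.8 | 0.54–5.0 |
| 400 | 6.69 (c) | 3710 | 152 | 0.33–4.2 |
| 500 | 4.50 (a) | 420 | 87.8 | 1.6–3.5 |
| 500 | 8.26 (b) | 1420 | 215 | 0.46–3.1 |
| 500 | 9.66 (c) | 1940 | 293 | 0.34–2.8 |
| 600 | 11.9 (b) | 960 | 397 | 0.43–2.1 |

For comparison, the same bound reaches $8.7\times10^{-11}$ at the heavy end of the band of Ref. [7]. Crossing the $hh$ threshold improves this by a factor of about 2.6, because the larger width more than compensates for the smaller cross section.

**Shorter lifetimes.** By Eq. (5.3), every point in Table 2 gives at least 260 pairs at the HL-LHC. A background-free displaced-vertex search thus needs an efficiency of only 1.2%. At $m_S=250$ GeV, the modified ATLAS analysis of Ref. [6] has efficiencies of 11% at $c\tau=5.1$ mm and 7.7% at 0.51 m. Similar efficiencies at higher mass would extend the coverage to these lifetimes. Confirming this requires a detector simulation, and we do not count it among our results.

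**Limitations.** The inequalities hold within the approximations of Secs. 4.1 and 5.2. Transverse recoil enters at second order in the transverse velocity of the pair and has been neglected. Loop corrections in $\kappa_2$ to production and decay have also been neglected, and they may be sizeable in the last rows of Table 3. The weakest points, which determine Table 2, have $\kappa_2\le4$.

The acceptance bound is conservative in its treatment of rapidity. A Gaussian of unit width has central density 0.40, whereas Eq. (5.4) uses only $1/2Y_m=0.15$–$0.20$ above 250 GeV.

If the search has efficiency $\varepsilon$ and backgrounds require $N_0$ signal events, Eq. (5.8) should be compared with $N_0/\varepsilon$ instead of 3. The narrow intervals near 500 GeV would be the first to close.

## 6 Conclusion

We have derived a lower bound on the portal coupling of any SFOEWPT in the weakly mixed singlet model, and a closed-form lower bound on the resulting ANUBIS yield. Together they turn the coverage of a scanned band below 250 GeV into coverage of all SFOEWPT points up to 500 GeV, for the lifetimes in Table 2. For two-step transitions the coverage extends to 600 GeV.

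The decay $S\to hh$, which set the upper mass limit of earlier studies, improves the reach in the mixing angle. All two-step points between 300 and 600 GeV are accessible at $\sin\theta=10^{-10}$, and the lower edge moves to $(3$–$7)\times10^{-11}$.

Our bound does not establish sensitivity at $\sin\theta\le10^{-11}$, and it does not guarantee coverage of all one-step transitions above 500 GeV. These regions remain open.

## A Thermal functions and ring terms

Expanding the distribution functions in Eq. (4.2) gives $I_B=4\sum_{k\ge1}K_0(k\zeta)$ and $I_F=4\sum_{k\ge1}(-1)^{k+1}K_0(k\zeta)$, where $K_0$ is the modified Bessel function. The standard resummations [13] are

$$
I_B=\frac{2\pi}{\zeta}+\ln\zeta^2-2\ln4\pi+2\gamma_E-2\sum_{l\ge1}\left[\frac1l-\frac1{\sqrt{l^2+\zeta^2/4\pi^2}}\right],
$$

$$
I_F=-\ln\zeta^2+2\ln\pi-2\gamma_E+4\sum_{l\ {\rm odd}}\left[\frac1l-\frac1{\sqrt{l^2+\zeta^2/\pi^2}}\right].
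$$

The first sum is non-negative. In the second we use $l^{-1}-(l^2+y)^{-1/2}\le y/2l^3$ and $\sum_{l\ \rm odd}l^{-3}=1.0518$. Equation (4.3) follows.

For a single mode with thermal mass $\Pi\ge0$,

$$
V_{\rm ring}'=-\frac{Tnb}{8\pi}\left(\sqrt{\hat m^2+\Pi}-\hat m\right).
$$

This increases with $x$, so the singlet and $W_L$ rings contribute non-negatively to $U$.

The neutral gauge bosons have mass matrix $b_Zx\,ee^T$, with $e$ a unit vector, and a positive thermal mass matrix $\Pi$. Define $X=\sqrt{b_Zx\,ee^T+\Pi}-\sqrt\Pi$. Then

$$
V'_{\rm ring}(x)-V'_{\rm ring}(0)=\frac{Tb_Z}{8\pi}\left(\sqrt{b_Zx}-e^TXe\right).
$$

The matrix square root is operator monotone and its trace is subadditive [14]. Hence $X\ge0$ and $e^TXe\le{\rm Tr}\,X\le\sqrt{b_Zx}$, so this contribution is also non-negative.

## B Phase-space averages

Let $C_n=\int_0^{\arcsin0.8}\cos^n\!\varphi\,d\varphi$. These obey $nC_n=0.8\,(0.6)^{n-1}+(n-1)C_{n-2}$ with $C_0=0.927295$, which gives

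$$
C_4=0.570936,\quad C_6=0.486148,\quad C_8=0.428179,\quad C_{10}=0.386167 .
$$

The velocity measure has total weight $J=C_6-C_8=0.05797$, and

$$
\langle1-\beta^2\rangle=\frac{C_8-C_{10}}{J}=0.7247,\qquad
\left\langle\frac{\beta^2}{1-\beta^2}\right\rangle=\frac{C_4-2C_6+C_8}{J}=0.4626,
$$

$$
\left\langle\frac{\sqrt{1-\beta^2}}{\beta}\right\rangle=\frac{1-0.36^4}{8J}=2.120 .
$$

The angular measure has weight 0.8, with $\langle\sin^2\vartheta\rangle=0.7867$ and $\langle1/\sin\vartheta\rangle=\arcsin(0.8)/0.8=1.159$.

The spatial measure has weight $Z\ln(R_2/R_1)=14.186$ m, and

$$
\langle R\rangle=\frac{R_2-R_1}{\ln(R_2/R_1)}=14.94\ {\rm m},\qquad
\left\langle\frac{z^2}{R^2}\right\rangle=\frac{Z^2\,(R_1^{-2}-R_2^{-2})}{6\ln(R_2/R_1)}=1.125 .
$$

Since the measure factorizes, $\langle\gamma^2\rangle=1.774$ and $\langle R/\xi\rangle=36.7$ m. The prefactor in Eq. (5.9) is

$$
\frac{2f\times0.8\times14.186\ {\rm m}\times J}{64\pi^2\sqrt{1.774}}\times3000=0.938\ {\rm m}.
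$$
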